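\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\RB}{\operatorname{RB}}

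\title{A linear vanishing theorem for Milnor fibers of real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the monodromy on the first cohomology of the Milnor fiber of a
non-concurrent arrangement of $N$ real lines. We prove that if it has an
eigenvalue of order $k>1$, then every line contains at least $N/69+1$
multiple points whose multiplicity is divisible by $k$. The previous
bound, due to Yoshinaga, was three. For third roots of unity we obtain
$N/46+1$ for every line and $N/6+1$ for more than two thirds of the
lines. The last bound is attained whenever $N$ is a multiple of six.
\end{abstract}

\section{Introduction}

It is an open problem to decide which line arrangements have non-trivial
monodromy on the first cohomology of the Milnor fiber $F$. Let $\lambda$
be a root of unity of order $k>1$. The eigenspace $H^1(F)_\lambda$ is
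governed by the {\em $k$-resonant points}, that is, the multiple points
whose multiplicity is divisible by $k$. Several vanishing theorems say
that a single line with few such points forces $H^1(F)_\lambda=0$. We
write $\res_k(H)$ for the number of $k$-resonant points on the line $H$.

Suppose that $H^1(F)_\lambda\neq0$ and that the lines are not concurrent.
Libgober \cite{lib} proved that $\res_k(H)\geq1$ for every line $H$; see
also \cite{cdo}. Bailet, Dimca and Yoshinaga \cite{bdy} obtained
$\res_k(H)\geq2$ under a mild hypothesis. For real arrangements,
Yoshinaga \cite{yos} identified $H^1(F)_\lambda$ with the space of linear
relations among the standing waves on resonant bands. He deduced that
$\res_k(H)\geq3$, except for the $A_3$-arrangement. More recently, Xie and
Yu \cite{xy} showed that $\dim H^1(F)_\lambda\leq\res_k(H)-1$ in the real
case. Xie, Yu and Zheng \cite{xyz} found a vanishing criterion involving
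all resonant points at once, and used it to prove that $k\leq4$ for real
arrangements. To our knowledge, no lower bound for $\res_k(H)$ that grows
with the number $N$ of lines was known. For complex arrangements there is
no such bound (Example \ref{ex:complex}).

In this paper we show that for real arrangements the correct bound is
linear in $N$. If $H^1(F)_\lambda\neq0$, then {\em every} line satisfies
\begin{equation}
\label{eq:intro1}
\res_k(H)\geq\frac{N}{C_k}+1,\qquad C_2=25,\quad C_3=46,\quad C_4=69
\end{equation}
(Theorem \ref{thm:main}). In the language of \cite{yos}, a relation among
standing waves can exist only if the resonant bands have linearly many
directions. For $k=3$, the only order known to occur for real
arrangements, we also prove the bound
\begin{equation}
\label{eq:intro2}
\res_3(H)\geq\frac N6+1
\end{equation}
for all but at most $N/3-2$ of the lines, and for all lines if there is a
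$3$-multinet (Theorem \ref{thm:sharp} and Corollary \ref{cor:sharp}).
Equality occurs in (\ref{eq:intro2}) for every multiple $N$ of $6$. Thus
the order of growth in (\ref{eq:intro1}) is optimal. We have not been able
to prove (\ref{eq:intro2}) for every line without a further hypothesis.

The proof studies a differential form representing the eigenvector. Its
leading coefficient along $H$ is a function of one variable. This function
is very close to a pure power at resonant points of high multiplicity, and
the reality of these points limits how often that can happen. The
resulting estimate depends on the order to which the form vanishes along
$H$. We bound that order by looking at the ends of the bands in the real
figure.

In \S\ref{sec:pre} we collect the results that we need. The main section
is \S\ref{sec:main}. The leading coefficient is analysed in
\S\ref{sec:local}--\S\ref{sec:flex}, and (\ref{eq:intro2}) is derived in
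\S\ref{sec:sharp}. The real figure enters in \S\ref{sec:bands}, and
(\ref{eq:intro1}) is proved in \S\ref{sec:vanish}. Examples and a
conjecture are given in \S\ref{sec:ex}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Milnor fiber and resonant bands}

We follow the notation of \cite{yos}. Let $\A$ be an arrangement of $n$
lines in $\bR^2$, not all parallel. Let $c\A=\A\cup\{H_\infty\}$ be the
projective arrangement, with $N=n+1$ lines, and let $Q$ be its real
defining polynomial. The complexified complement is
$\sfM=\bP^2_\bC\setminus\{Q=0\}$, and the Milnor fiber is
$F_\A=\{Q=1\}\subset\bC^3$. The monodromy $\rho$ is multiplication by
$e^{2\pi i/N}$. Any line of $c\A$ may be taken as $H_\infty$.

Fix a divisor $k>1$ of $N$ and put $\lambda=e^{2\pi i/k}$. All eigenvalues
of order $k$ have the same multiplicity, because $\rho^*$ is defined over
$\bQ$. We have
$$
H^1(F_\A)_\lambda\simeq H^1(\sfM,\scL_\lambda),
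$$
where $\scL_\lambda$ is the rank one local system with monodromy $\lambda$
around each line. This isomorphism comes from the cyclic covering
$F_\A\to\sfM$, so it is compatible with restriction to open subsets of
$\sfM$.

\begin{definition}
For $q\in\bP^2_\bC$, let $m_q$ be the number of lines of $c\A$ through $q$.
The point $q$ is {\em $k$-resonant} if $m_q\geq3$ and $k\mid m_q$. It is in
the {\em support} of a class $\xi\in H^1(\sfM,\scL_\lambda)$ if $\xi$ has
non-zero restriction to the intersection of $\sfM$ with a small ball
around $q$.
\end{definition}

A {\em band} is the region between two consecutive parallel lines of $\A$.
It is $k$-resonant if its point at infinity is. By
\cite[Theorem 3.6]{yos}, $H^1(F_\A)_\lambda$ is isomorphic to the kernel of
the standing wave map
$$
\nabla:\bC[\RB_k(\A)]\longrightarrow\bC[\ch(\A)]
$$
from $k$-resonant bands to chambers. The number of directions of
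$k$-resonant bands is $\res_k(H_\infty)$.

\begin{theorem}[Xie--Yu--Zheng \cite{xyz}]
\label{thm:xyz}
For a non-concurrent real line arrangement, $H^1(F_\A)_\lambda=0$ if
$k\geq5$.
\end{theorem}

\subsection{Eigenforms}

\begin{definition}
Let $0<\alpha<1$ with $\alpha N\in\bZ$. We denote by $W_\alpha$ the space
of closed multivalued forms
$$
\omega=Q^{\alpha-1}\eta
$$
on $\sfM$, where $\eta$ is a polynomial $1$-form on $\bC^3$ which is
annihilated by the Euler vector field and whose coefficients are
homogeneous of degree $(1-\alpha)N-1$. We call $\omega$ {\em real} if
$\eta$ has real coefficients.
\end{definition}

Closedness means $Q\,d\eta=(1-\alpha)\,dQ\wedge\eta$. This equation is
real, so $W_\alpha$ is spanned by real forms. It also shows that the
pull-back of $\eta$ to each line of $c\A$ is zero. The form $\omega$ lifts
to $\eta|_{F_\A}$, which is an eigenvector of $\rho^*$ with eigenvalue
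$e^{-2\pi i\alpha}$. The following is standard.

\begin{proposition}
\label{prop:forms}
Every class in $H^1(F_\A)_\lambda$ can be written as
$[\omega_1]+\overline{[\omega_2]}$ with $\omega_1\in W_{1-1/k}$ and
$\omega_2\in W_{1/k}$.
\end{proposition}

\begin{proof}
By Deligne \cite{del}, the regular $1$-forms on $F_\A$ with logarithmic
poles at infinity are closed, and their classes together with the
conjugate classes span $H^1(F_\A,\bC)$. The space of these forms is stable
under $\rho^*$. It suffices to show that an eigenvector $\omega$ in it with
eigenvalue $e^{-2\pi i\alpha}$ belongs to $W_\alpha$.

We can write $\omega=Q^\alpha\theta$, where $\theta$ is regular on
$\{Q\neq0\}$, homogeneous of degree $-\alpha N$, and annihilated by the
Euler field. Near a general point of a line $\{t=0\}$, with local
coordinates $(z,t)$, the covering $F_\A\to\sfM$ is given by $t=\tau^N$.
There $\omega=\tau^{\alpha N}(A\,dt/t+B\,dz)$ with $A,B$ meromorphic in
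$(z,t)$. Since $0<\alpha N<N$, the pole along $\tau=0$ is at most
logarithmic only if $A$ and $B$ are holomorphic. Hence $\eta=Q\theta$ is
polynomial.
\end{proof}

\subsection{Reduction modulo a prime}

The next lemma is a version of the passage to the modular Aomoto complex;
see Papadima and Suciu \cite{ps}. We include a proof because we need
part (iii).

\begin{lemma}
\label{lem:color}
Suppose that $k$ is a power of a prime $\ell$ and that
$H^1(F_\A)_\lambda\neq0$. Then there are a class
$\xi\in H^1(\sfM,\scL_\lambda)$ and a non-zero function
$\varepsilon:c\A\to\bF_\ell$ with $\varepsilon(H_\infty)=0$ such that:
\begin{itemize}
\item[(i)] two lines meeting in a double point have the same value of
$\varepsilon$;
\item[(ii)] if $\varepsilon$ vanishes on some line through $q$, then
$\sum_{H\ni q}\varepsilon(H)=0$;
\item[(iii)] if $\varepsilon$ is not constant on the lines through $q$,
then $q$ is in the support of $\xi$.
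\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\pi_1(\sfM)$ that defines $\scL_\lambda$.
Choose $\xi\neq0$ represented by a cocycle $u:\pi_1(\sfM)\to\bQ(\lambda)$,
so that $u(\gamma\gamma')=u(\gamma)+\chi(\gamma)u(\gamma')$. After
subtracting a coboundary, $u$ vanishes on a meridian of $H_\infty$. The
localization $\scO$ of $\bZ[\lambda]$ at $(1-\lambda)$ is a discrete
valuation ring with residue field $\bF_\ell$. Since $\pi_1(\sfM)$ is
finitely generated, we may rescale $u$ so that its values lie in $\scO$
and one of them is a unit. The reduction of $u$ is then a non-zero
homomorphism to $\bF_\ell$. Let $\varepsilon(H)$ be its value on a meridian
of $H$.

The local fundamental group at $q$ is generated by meridians
$\gamma_1,\dots,\gamma_m$ of the lines $H_1,\dots,H_m$ through $q$, and
their product $\delta$ is central in it. From
$u(\delta\gamma_i)=u(\gamma_i\delta)$ we get
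$u(\delta)=(1+\lambda+\dots+\lambda^{m-1})u(\gamma_i)$. Hence
$\sum_j\varepsilon(H_j)=m\,\varepsilon(H_i)$ for each $i$, which gives (i)
and (ii). If $u$ is a coboundary on the local group, then all $u(\gamma_i)$
are equal. This gives (iii).
\end{proof}

\subsection{Invariant lines and Klein's formula}

A foliation of degree $\delta$ on $\bP^2_\bC$ is given by a polynomial
$1$-form which is annihilated by the Euler field and whose coefficients are
coprime and homogeneous of degree $\delta+1$. If $\delta=0$, it is a pencil
of lines.

\begin{theorem}[see \cite{per}]
\label{thm:lines}
A foliation of degree $\delta\geq1$ has at most $3\delta$ invariant lines.
\end{theorem}

For a plane curve $\Gamma$ defined over $\bR$, put
$$
s(\Gamma)=\sum_{x\in\bR\bP^2}\bigl(\mult_x\Gamma-
\#\{\text{real branches of $\Gamma$ at $x$}\}\bigr).
$$
Thus a real branch of multiplicity $e$ contributes $e-1$, and a non-real
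branch of multiplicity $e$ through a real point contributes $e$.

\begin{theorem}[Klein, Schuh; see \cite{viro, wall}]
\label{thm:klein}
Let $\Gamma$ be an irreducible complex plane curve of degree at least $2$
which is defined over $\bR$, and let $\Gamma^\lor$ be its dual curve. Then
$$
\deg\Gamma-s(\Gamma)=\deg\Gamma^\lor-s(\Gamma^\lor).
$$
\end{theorem}

\section{Resonant points on a line}
\label{sec:main}

\subsection{Local structure of eigenforms}
\label{sec:local}

Let $q$ be a point with $m=m_q\geq1$. Take affine coordinates $(z,t)$
centered at $q$, real if $q$ is real. Let $Q_q(z,t)$ be the product of the
equations of the $m$ lines through $q$.

\begin{lemma}
\label{lem:local}
Near $q$, every $\omega\in W_\alpha$ has the form
\begin{equation}
\label{eq:local}
\omega=Q_q^{\alpha-1}\,h_q\cdot(z\,dt-t\,dz)+d(Q_q^\alpha\,\psi),
\end{equation}
where $\psi$ is holomorphic and $h_q$ is a binary form of degree
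$(1-\alpha)m-2$. In particular, $h_q=0$ unless this degree is a
non-negative integer. The form $h_q$ depends linearly on $\omega$. It is
real up to a constant factor if $\omega$ and $q$ are real.
\end{lemma}

\begin{proof}
Write $\omega=Q_q^{\alpha-1}\eta'$ with $\eta'$ holomorphic. The Taylor
expansion of $\eta'$ gives $\omega=\sum_e\omega_e$, where $\omega_e$ is
closed and homogeneous of degree $e$. Let $E=z\partial_z+t\partial_t$. The
function $\iota_E\eta'$ vanishes on each line through $q$. Hence
$\iota_E\omega_e=Q_q^\alpha\psi_e$, where $\psi_e$ is a homogeneous
polynomial of degree $e-m\alpha$. Cartan's formula gives
$e\,\omega_e=d(Q_q^\alpha\psi_e)$. So the terms with $e\neq0$ add up to the
second summand of (\ref{eq:local}), with $\psi=\sum\psi_e/e$. For $e=0$ the
degree of $\psi_e$ is negative, so $\iota_E\omega_0=0$. This gives the
first summand. The last two assertions are clear from the construction.
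\end{proof}

\begin{definition}
Let $\omega=Q^{\alpha-1}\eta\in W_\alpha$ be non-zero, and let
$H=\{t=0\}\in c\A$. The {\em vanishing order} $\nu_H(\omega)$ is the
largest integer $\nu$ such that $t^\nu$ divides $\eta$.
\end{definition}

At a general point of $H$, Lemma \ref{lem:local} gives
$\omega=d(t^\alpha\psi)$. Comparing orders in $t$, we find that
\begin{equation}
\label{eq:lead}
\omega=d\bigl(t^\beta(g(z)+O(t))\bigr),\qquad\beta=\alpha+\nu_H(\omega),
\end{equation}
with $g\not\equiv0$. We call $g$ the {\em leading coefficient} of $\omega$
along $H$. It follows that $\eta/t^{\nu_H(\omega)}$ is a non-zero multiple
of $dt$ at a general point of $H$.

The next argument is modelled on that of Pereira and Yuzvinsky \cite{py}
for pencils.

\begin{lemma}
\label{lem:sum}
If $\omega\in W_\alpha$ is non-zero, then
$\sum_{H\in c\A}\nu_H(\omega)\leq(\frac23-\alpha)N-2$. In particular,
$W_\alpha=0$ for $\alpha\geq\frac23$.
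\end{lemma}

\begin{proof}
Dividing $\eta$ by the greatest common divisor of its coefficients gives a
foliation of degree $\delta\leq(1-\alpha)N-2-\sum_H\nu_H(\omega)$. By the
preceding remark, all lines of $c\A$ are invariant. They are not
concurrent, so $\delta\geq1$. Theorem \ref{thm:lines} gives $N\leq3\delta$.
\end{proof}

\begin{corollary}
\label{cor:real}
If $H^1(F_\A)_\lambda\neq0$, then $W_{1/k}$ contains a non-zero real form.
If $p$ is in the support of some class, then $W_{1/k}$ contains a real form
with $h_p\neq0$.
\end{corollary}

\begin{proof}
Either $k=2$ or $W_{1-1/k}=0$. So both forms in Proposition
\ref{prop:forms} lie in $W_{1/k}$. By (\ref{eq:local}), a form with $h_p=0$
is exact on the part of $F_\A$ lying over a small ball around $p$. Since
real forms span $W_{1/k}$, both assertions follow.
\end{proof}

\subsection{The leading coefficient}
\label{sec:lead}

From now on $\alpha=1/k$. Fix a non-zero real form $\omega\in W_\alpha$ and
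a line $H=\{t=0\}\in c\A$. Put $\nu=\nu_H(\omega)$ and $\beta=\alpha+\nu$.

\begin{lemma}
\label{lem:lead}
Let $q\in H$, and take coordinates $(z,t)$ centered at $q$. Then $t^\nu$
divides $h_q$, and
$$
g(z)=\kappa_q\,z^{-\beta}+z^{(m_q-1)\alpha}\,g_q(z),
$$
where $g_q$ is holomorphic and $\kappa_q$ is a constant. If
$\kappa_q\neq0$, then $h_q\neq0$, and hence $q$ is $k$-resonant.
\end{lemma}

\begin{proof}
Put $v=t/z$. The first summand of (\ref{eq:local}) is
$v^{\alpha-1}h_q(1,v)\,dv$ times a unit in $v$. It has a primitive
$\sum_{j\geq0}c_jv^{\alpha+j}$. A primitive of $\omega$ of the form
$t^\alpha\cdot(\text{power series in }t)$ is unique. Hence the primitive in
(\ref{eq:lead}) is
$$
\sum_{j\geq0}c_j\,z^{-\alpha-j}\,t^{\alpha+j}+Q_q^\alpha\psi.
$$
The coefficient of $t^{\alpha+j}$ in $Q_q^\alpha\psi$ is
$z^{(m_q-1)\alpha-j}$ times a holomorphic function of $z$. It cannot cancel
a non-zero multiple of $z^{-\alpha-j}$. Therefore $c_j=0$ for $j<\nu$, and
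$t^\nu$ divides $\psi$. The lemma follows, with $\kappa_q=c_\nu$.
\end{proof}

Let $P=\{p\in H\mid\kappa_p\neq0\}$ and $a=|P|$. Then $a\leq\res_k(H)$. At
a point $p\in P$, the lemma reads
\begin{equation}
\label{eq:flat}
g(z)=\kappa_p\,z^{-\beta}\bigl(1+O(z^{r_p})\bigr),\qquad
r_p=\frac{m_p}{k}+\nu\in\bZ_{>0}.
\end{equation}
At a point $q\in H\setminus P$ we have $\ord_qg=(m_q-1)\alpha+j_q$ with
$j_q\in\bZ_{\geq0}$. Put $J=\sum_{q\notin P}j_q$, and let $b_0$ be the
number of non-real zeros of $g$. All intersection points of $c\A$ are real,
so
\begin{equation}
\label{eq:b0}
b_0\leq J.
\end{equation}

\begin{proposition}
\label{prop:count}
The divisor of $g$ on $H$ is invariant under complex conjugation. We have
$a\geq2$ and
\begin{gather}
\frac1k\sum_{q\in H\setminus P}(m_q-1)+J=\beta(a-1),\label{eq:degree}\\
\sum_{p\in P}r_p=\frac Nk+J+\nu.\label{eq:sumr}
\end{gather}
\end{proposition}

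\begin{proof}
At the points of $H$ we have $\eta/t^\nu=G\,dt$, where $G$ is a real binary
form of degree $(1-\alpha)N-1-\nu$. By (\ref{eq:lead}),
$\beta g=(Q/t)^{\alpha-1}|_{t=0}\cdot G$. This proves the first assertion.
It also shows that $g$ is homogeneous of degree $-\beta$. So the orders of
$g$ at the points of $H$ add up to $-\beta$, which is (\ref{eq:degree}).
Together with $\sum_{q\in H}(m_q-1)=N-1$, this gives (\ref{eq:sumr}). By
(\ref{eq:degree}) we have $a\geq1$, and $a=1$ would force all lines to pass
through the point of $P$.
\end{proof}

\subsection{Real inflection points}
\label{sec:flex}

Equation (\ref{eq:flat}) says that the graph of $g^{-1/\beta}$ has contact
of order at least $r_p+1$ with its tangent at each $p\in P$. The following
lemma limits such contact at real points. The use of the Newton map in the
upper half-plane goes back to work on the non-real zeros of second
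derivatives of real entire functions; see Sheil-Small \cite{she}.

\begin{lemma}
\label{lem:flex}
Let
$$
L(z)=\sum_{i=1}^a\frac1{z-p_i}-\sum_{j=1}^b\frac{e_j}{z-q_j}
$$
be a real rational function with $a+b$ distinct poles. Assume that
$a\geq2$, that $p_i\in\bR$, and that $e_j>0$ and $\sum e_j=a-1$. Let $b_0$
be the number of non-real $q_j$. Suppose that
$L(z)=(z-p_i)^{-1}+O((z-p_i)^{r_i-1})$ at each $p_i$, with integers
$r_i\geq1$. Then:
\begin{itemize}
\item[(i)] $\sum_i\lceil r_i/2\rceil\leq2(a-1)+b_0$.
\item[(ii)] If all $e_j$ are integers, then $\sum_ir_i\leq2(a-1)+b_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the real rational map $T(z)=z-1/L(z)$. Since
$L(z)=1/z+O(1/z^2)$ at infinity, $T(\infty)$ is finite. The fixed points of
$T$ are therefore the $p_i$ and the $q_j$, and
$$
T(z)=p_i+O((z-p_i)^{r_i+1}),\qquad T'(q_j)=1+1/e_j>1.
$$
All fixed points are simple, so $\deg T=a+b-1$.

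Choose a regular value $w$ of $T$ in the lower half-plane. Let $n_-$ and
$n_+$ be the numbers of its preimages in the upper and the lower
half-plane, respectively. Then $n_++n_-=a+b-1$. By the argument principle,
$T$ has degree $n_+-n_-$ as a self-map of the circle $\bR\bP^1$. The
Lefschetz formula on this circle gives $a-(b-b_0)=1-(n_+-n_-)$. Hence
$$
2n_-=2(a-1)+b_0.
$$

Join $w$ to each $p_i$ by a smooth arc $\sigma_i$ in the lower half-plane
which ends orthogonally to $\bR$. Choose the arcs to be disjoint apart from
$w$, with distinct tangents at $w$, and so that they contain no critical
value other than the $p_i$. The local degree of $T$ at $p_i$ is at least
$r_i+1$. So at least $\lfloor(r_i+1)/2\rfloor=\lceil r_i/2\rceil$ lifts of
$\sigma_i$ arrive at $p_i$ from the upper half-plane. Since $T$ preserves
$\bR\bP^1$, such a lift stays in the upper half-plane, and it starts at one
of the $n_-$ preimages of $w$ there.

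We claim that at most two of these lifts start at the same point $w'$.
Different lifts of one arc start at different points. So three lifts
starting at $w'$ would join $w'$ to three points $p<p'<p''$ of $\bR$, and
they would be disjoint apart from $w'$. Since they lie in the upper
half-plane, they leave $w'$ in counterclockwise order. Their images join
$w$ to the same three points in the lower half-plane, so they leave $w$ in
clockwise order. This is impossible, because $T$ is conformal at $w'$.
Hence $\sum\lceil r_i/2\rceil\leq2n_-$.

(ii) Let $\Gamma$ be the projective closure of the graph of
$$
y(z)=\prod_i(z-p_i)\Big/\prod_j(z-q_j)^{e_j}.
$$
It is a real rational curve of degree $a$. It is smooth away from the point
at infinity of the $y$-axis. At that point it has one branch of
multiplicity $e_j$ for each $q_j$, and $b-b_0$ of these branches are real.
Hence $s(\Gamma)=(a-1)-(b-b_0)$. By the Riemann--Hurwitz formula for a
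general projection,
$$
\deg\Gamma^\lor=2a-2-\sum_j(e_j-1)=a+b-1.
$$
Theorem \ref{thm:klein} now gives $s(\Gamma^\lor)=a-2+b_0$.

Since $y'/y=L$, we have $y=c_i(z-p_i)+O((z-p_i)^{r_i+1})$ with
$c_i\in\bR$. Thus $p_i$ gives a real branch of $\Gamma^\lor$ of
multiplicity at least $r_i$. Therefore $\sum(r_i-1)\leq a-2+b_0$.
\end{proof}

\begin{proposition}
\label{prop:estimate}
Let $\omega\in W_{1/k}$ be real and non-zero. Let $H\in c\A$ and
$\nu=\nu_H(\omega)$. Then:
\begin{itemize}
\item[(i)] $N\leq(4k+1+k\nu)(\res_k(H)-1)$.
\item[(ii)] If $\nu=0$, then $N\leq2k(\res_k(H)-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose real affine coordinates so that $g$ has order zero at the point at
infinity of $H$. By (\ref{eq:flat}) and Proposition \ref{prop:count}, Lemma
\ref{lem:flex} applies to $L=-g'/(\beta g)$. The $p_i$ are the points of
$P$, the $q_j$ are the zeros of $g$, and $e_j=(\ord_{q_j}g)/\beta$. Part
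(i) of the lemma and (\ref{eq:b0}) give
\begin{equation}
\label{eq:weak}
\sum_{p\in P}r_p\leq4(a-1)+2J.
\end{equation}
By (\ref{eq:sumr}) and (\ref{eq:degree}), it follows that
$N/k\leq4(a-1)+J\leq(4+\beta)(a-1)$. This is (i).

If $\nu=0$, then $\beta=1/k$, and the weights $m_q-1+kj_q$ are integers.
Part (ii) of the lemma gives $N/k+J\leq2(a-1)+b_0\leq2(a-1)+J$.
\end{proof}

\subsection{The sharp bound}
\label{sec:sharp}

\begin{theorem}
\label{thm:sharp}
Suppose that $H^1(F_\A)_\lambda\neq0$. Then
$$
\res_k(H)\geq\frac N{2k}+1
$$
for all lines $H\in c\A$, with at most $(\frac23-\frac1k)N-2$ exceptions.
\end{theorem}

\begin{proof}
Take a non-zero real $\omega\in W_{1/k}$. By Lemma \ref{lem:sum}, at most
$(\frac23-\frac1k)N-2$ lines have $\nu_H(\omega)>0$. Proposition
\ref{prop:estimate} (ii) applies to the others.
\end{proof}

As in \cite{yos}, the lines of a multinet are taken with multiplicity one.

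\begin{corollary}
\label{cor:sharp}
Suppose that $k=3$ and $H^1(F_\A)_\lambda\neq0$. Then $\res_3(H)\geq N/6+1$
for all but at most $N/3-2$ lines. The inequality holds for a given line
$H$ in each of the following cases.
\begin{itemize}
\item[(a)] $c\A$ has a $3$-multinet.
\item[(b)] Some triple point on $H$ is in the support of a class.
\item[(c)] $H$ has at most two points whose multiplicity is in
$\{6,9,12,\dots\}$.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{thm:sharp}. In each of the three cases
it suffices to find a non-zero real $\omega\in W_{1/3}$ with
$\nu_H(\omega)=0$.

(a) The defining polynomials $Q_1,Q_2,Q_3$ of the three classes are
linearly dependent \cite[Theorem 3.11]{fy}. Scale them by real constants so
that their sum is zero, and put $\eta=Q_1\,dQ_2-Q_2\,dQ_1$. Up to a
constant, $Q^{-2/3}\eta$ is the pull-back of $(v+v^2)^{-2/3}dv$ by
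$v=Q_2/Q_1$, so it is closed. Since the $Q_i$ are reduced and coprime,
$\eta$ is not divisible by the equation of any line of $c\A$.

(b) Let $p$ be the triple point, and choose $\omega$ with $h_p\neq0$ by
Corollary \ref{cor:real}. Then $h_p$ has degree $0$, and it is divisible by
$t^{\nu_H(\omega)}$.

(c) Take any non-zero real $\omega$, and suppose that $\nu\geq1$. For
$p\in P$ we have $2m_p/3-2=\deg h_p\geq1$, so $m_p\geq6$. Hence $P$
consists of two points $p,p'$. By (\ref{eq:degree}) the integer $J$ is at
most $\nu$, and (\ref{eq:weak}) reads
$$
(m_p+m_{p'})/3+2\nu\leq4+2J.
$$
Thus $m_p=m_{p'}=6$ and $J=\nu$. By (\ref{eq:degree}), exactly one line
$K$ passes through neither $p$ nor $p'$.

Take $H$ as $H_\infty$, and let $\varepsilon$ be as in Lemma
\ref{lem:color}. Since $K\cap H$ is a double point, $\varepsilon(K)=0$. The
ten remaining lines form a $5\times5$ grid. Its points are double points,
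except those on $K$, and each grid line contains at most one of the latter.
So $\varepsilon$ takes a single value $e$ on the ten lines. Lemma
\ref{lem:color} (ii) at $p$ gives $5e=0$ in $\bF_3$. Hence $\varepsilon=0$,
a contradiction.
\end{proof}

\subsection{The ends of bands}
\label{sec:bands}

To treat every line, we need an absolute bound for the vanishing order.

\begin{definition}
A band is {\em simple} if one of its two unbounded chambers has exactly two
vertices in $\bR^2$, and both are double points.
\end{definition}

The bands with a given point $p$ at infinity correspond to $m_p-2$ disjoint
open intervals in the circle of real lines through $p$. None of these
intervals contains $H_\infty$.

\begin{lemma}
\label{lem:simple}
Let $\omega\in W_{1/k}$ be real, and let $B$ be a simple band with point at
infinity $p$. Then $h_p$ has a zero in the interval corresponding to $B$.
\end{lemma}

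\begin{proof}
In $\bR\bP^2$, the chamber $C$ in the definition is a triangle with a
vertex at $p$. Let $\Phi$ be a primitive of a branch of $\omega$ on $C$. At
each point $q\in\partial C\setminus\{p\}$ we have $m_q\leq2$, so $h_q=0$.
By (\ref{eq:local}), $\Phi$ extends continuously to
$\partial C\setminus\{p\}$ and is locally constant there. So it has the
same value on the two sides of $C$ through $p$.

Near $p$ we have $\Phi=\varphi+Q_p^\alpha\psi$, where $\varphi$ is a
primitive of the first summand of (\ref{eq:local}). The function $\varphi$
depends only on the direction from $p$. It takes equal values at the two
ends of the interval, and $d\varphi$ is real up to a constant factor.
Rolle's theorem gives the zero.
\end{proof}

\begin{proposition}
\label{prop:planar}
Color the lines of $c\A$ black and white, with $H_\infty$ white and at
least one line black. Assume that
\begin{itemize}
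\item[$(*)$] no point of a white line lies on exactly one black line.
\end{itemize}
Then there is a black line such that all but at most $18$ of the bands
parallel to it are simple.
\end{proposition}

\begin{proof}
We first choose the direction, and then examine its bands.

(1) Choose coordinates $(x,y)$ so that no black line is vertical. Let
$\sigma_1<\dots<\sigma_s$ be the slopes of the black lines. We have
$s\geq2$, since otherwise a line of $\A$ with another direction would
violate $(*)$. Regard the lines as functions of $x$. Let $f_i^-$ be the
maximum of the black lines of slope less than $\sigma_i$, and let $f_i^+$
be the minimum of those of slope greater than $\sigma_i$. Here
$f_1^-=-\infty$ and $f_s^+=+\infty$. Consider the convex regions
$$
K_i=\{(x,y)\mid f_i^-(x)\leq y\leq f_i^+(x)\},\qquad i=1,\dots,s.
$$
We claim that some $K_i$ has at most four vertices.

For $1<i<s$ the function $f_i^+-f_i^-$ is strictly increasing. So at most
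one vertex of $K_i$ lies on both graphs. Every other vertex is either a
{\em lower} vertex, that is, a break point of the graph of $f_i^-$ strictly
below that of $f_i^+$, or an {\em upper} vertex, defined symmetrically.

The function $f_2^-$ is affine. The function $f_{i+1}^-$ is the maximum of
$f_i^-$ and one steeper line, so its graph has at most one new break point.
Hence at most $s-2$ points of the plane occur as lower vertices. A lower
vertex of $K_i$ lies strictly below the black lines of slope
$\sigma_{i+1}$, so it is not on the graph of $f_j^-$ for any $j\geq i+2$.
Thus each point is a lower vertex of at most two of the $K_i$. The same
holds for upper vertices. The numbers of vertices of the $K_i$ therefore
add up to at most $s+4(s-2)<5s$. This proves the claim.

(2) Fix such an $i$. Change coordinates so that the vector $(1,\sigma_i)$
points vertically upward. Then $K_i=\{y\geq f(x)\}$, where $f$ is the
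maximum of the non-vertical black lines, and $f$ has at most four break
points. A point strictly above the graph of $f$ lies on no non-vertical
black line. A point of the graph which is not a break point lies on exactly
one.

Let $x=x_1,\dots,x=x_{m-1}$ be the vertical lines of $\A$, where
$x_1<\dots<x_{m-1}$. Let $B_j$ be the band $x_j<x<x_{j+1}$, for
$1\leq j\leq m-2$. Suppose that $2\leq j\leq m-3$ and that $f$ has no break
point in $[x_{j-1},x_{j+2}]$. A break point belongs to at most four such
intervals, so this excludes at most $2+4\cdot4=18$ values of $j$. We show
that $B_j$ is simple.

The lines $x=x_{j-1}$ and $x=x_{j+2}$ are black, for otherwise $(*)$ would
fail where they cross the graph of $f$. By $(*)$ again, no white line
crosses either of them strictly above the graph. Now let $K$ be a
non-vertical white line. On $[x_{j-1},x_{j+2}]$ the function $K-f$ is
affine, not identically zero, and non-positive at both ends. So it is
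negative on $[x_j,x_{j+1}]$. The same is true for each non-vertical black
line, except the one which carries the graph there. Hence the upper
unbounded chamber of $B_j$ has just the two vertices $(x_j,f(x_j))$ and
$(x_{j+1},f(x_{j+1}))$, and both are double points.
\end{proof}

\subsection{Vanishing}
\label{sec:vanish}

\begin{theorem}
\label{thm:main}
Suppose that $H^1(F_\A)_\lambda\neq0$. Then $k\leq4$, and every line
$H\in c\A$ satisfies
$$
\res_k(H)\geq\frac N{C_k}+1,\qquad\text{where}\quad
C_2=25,\quad C_3=46,\quad C_4=69.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:xyz} we have $k\leq4$, so $k$ is a prime power. Take
$H$ as $H_\infty$, and let $\xi$ and $\varepsilon$ be as in Lemma
\ref{lem:color}. Color a line white if $\varepsilon$ vanishes on it, and
black otherwise. Part (ii) of that lemma gives $(*)$. Let $p\in H$ be the
point at infinity of the black line provided by Proposition
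\ref{prop:planar}, and put $m=m_p$.

Lines of both colors pass through $p$, so $p$ is in the support of $\xi$.
By Corollary \ref{cor:real}, there is a real $\omega\in W_{1/k}$ with
$h_p\neq0$. Put $\nu=\nu_H(\omega)$. The form $h_p$ has degree $m-m/k-2$.
By Lemma \ref{lem:lead}, it has a zero of order at least $\nu$ in the
direction of $H$. At least $m-20$ of the $m-2$ bands at $p$ are simple, and
by Lemma \ref{lem:simple} each of them gives a further zero. Hence
$$
\nu\leq(k-1)\frac mk-2\qquad\text{and}\qquad\nu+\frac mk\leq18.
$$
Eliminating $m$, we get $k\nu\leq18k-20$. So $\nu$ is at most $8$, $11$ and
$13$ for $k=2$, $3$ and $4$, respectively. Thus $4k+1+k\nu\leq C_k$, and
Proposition \ref{prop:estimate} (i) completes the proof.
\end{proof}

By \cite[Theorem 3.6]{yos}, the theorem has the following form for standing
waves. The cases of one and two directions are treated in
\cite[Theorems 3.14 and 3.23]{yos}.

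\begin{corollary}
Let $k\leq4$. If the $k$-resonant bands of $\A$ have fewer than
$(n+1)/C_k+1$ directions, then the standing waves $\nabla(B)$,
$B\in\RB_k(\A)$, are linearly independent.
\end{corollary}

\section{Examples and a conjecture}
\label{sec:ex}

The first example is a deformation of the simplicial arrangement
$\A(6m,1)$ considered in \cite{yos}.

\begin{example}
\label{ex:sharp}
For $\theta,\phi\in\bR/2\pi\bZ$, let $S_\theta$ be the tangent
$x\cos\theta+y\sin\theta=1$ to the unit circle. Let $R_\phi$ be the line
through the origin at angle $\phi/2$. For $\theta\neq\theta'$, the lines
$S_\theta$, $S_{\theta'}$ and $R_\phi$ are concurrent in $\bR\bP^2$ if and
only if $\phi=\theta+\theta'$.

Fix $m\geq1$. Put $\Lambda=\frac{2\pi}m\bZ$ and
$(\theta_1,\theta_2,\theta_3)=\frac{2\pi}{7m}(0,1,3)$. For
$\{i,j,l\}=\{1,2,3\}$, let
$$
\A_i=\{S_\theta\mid\theta\in\theta_i+\Lambda\}\cup
\{R_\phi\mid\phi\in\theta_j+\theta_l+\Lambda\}.
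$$
The union of the three classes has $N=6m$ lines. Two lines of different
classes meet either at the origin, which lies on $m$ lines of each class,
or at a triple point with one line of each class. Modulo $\Lambda$, the
angle $\theta_j+\theta_l-\theta_i$ differs from $\theta_1$, $\theta_2$ and
$\theta_3$. So lines $S_\theta$ and $R_\phi$ of the same class meet at a
double point. Hence the partition is a $3$-multinet, and
$H^1(F)_\lambda\neq0$ for $k=3$; see \cite[\S2.2]{yos}.

The multiple points on a line $R_\phi$ are the origin and $m$ triple
points. Thus
$$
\res_3(R_\phi)=\frac N6+1
$$
for half of the lines. This is more than the number of exceptions allowed
in Corollary \ref{cor:sharp}, so the bound there cannot be improved. For
$m=1$ we recover the $A_3$-arrangement.
\end{example}

\begin{example}
\label{ex:complex}
Let $m\equiv1\pmod3$. The complex arrangement
$$
xyz(x^m-y^m)(y^m-z^m)(z^m-x^m)=0
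$$
has the eigenvalue $e^{2\pi i/3}$ \cite{mpp}. It has $3m+3$ lines, but the
line $x=0$ contains only two multiple points. So Theorem \ref{thm:main} has
no analogue for complex arrangements.
\end{example}

The best constant in Theorem \ref{thm:main} for $k=3$ thus lies between $6$
and $46$. We expect the following, which we have not proved.

\begin{conjecture}
If $k=3$ and $H^1(F_\A)_\lambda\neq0$, then $\res_3(H)\geq N/6+1$ for every
line $H\in c\A$.
\end{conjecture}

A line violating the conjecture would have $\nu_H(\omega)\geq1$ for every
non-zero real $\omega\in W_{1/3}$. Then $r_p\geq3$ for all $p\in P$, and
Lemma \ref{lem:flex} (i) gives $b_0\geq2$. So it would suffice to show that
the leading coefficient of a real eigenform has only real zeros.

\end{document}
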